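\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ca}[1]{\mathsf{Conc}\,#1}
\newcommand{\defeq}{\ \stackrel{\textsf{\tiny def}}{=}\ }
\newcommand{\defiff}{\stackrel{\textsf{\tiny def}}{\iff}}
\newcommand{\defequiv}{\stackrel{\scriptscriptstyle\Delta}{\equiv}}
\newcommand{\RelST}{\mathcal{R}\mathit{elST}}
\newcommand{\LclST}{\mathcal{LC}\mathit{lassST}}
\newcommand{\Model}{\mathfrak{M}}
\newcommand{\Nodel}{\mathfrak{N}}
\newcommand{\lrel}{\mathrel{\lambda}}
\newcommand{\abstime}{\mathsf{S}}
\newcommand{\concept}{\mathsf{C}}
\newcommand{\Lor}{\mathsf{Lor}^{\uparrow}}
\newcommand{\Time}{\mathsf{Time}}
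\newcommand{\Simul}{\mathsf{Sim}}
\newcommand{\Light}{\mathsf{Light}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\Ort}{\mathsf{Ort}}

\title[A direct proof of Andr\'eka's Conjecture]{A direct proof of
Andr\'eka's Conjecture on special relativity and classical kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andr\'eka conjectured, and Madar\'asz, Stannett and Sz\'ekely proved,
that no model of spacetime has more concepts than special relativity
and fewer than late classical kinematics. We give a short,
self-contained proof, which uses only elementary linear algebra and the
connectedness of a hyperboloid. Informally, a classical concept either
comes out the same whichever inertial frame is taken to be at rest, in
which case it is relativistic, or it comes out differently for any two
frames, in which case it detects absolute rest. In both cases we write
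down the resulting definition explicitly.
\end{abstract}

\maketitle

\section{Introduction}

The kinematics of the late nineteenth century had both absolute time
and light signals, and together these single out a state of absolute
rest. Special relativity keeps the light signals and whatever can be
defined from them. It is natural to ask whether some further classical
concept could have been kept without bringing back all the others.

Lefever and Sz\'ekely \cite{LS} showed, in an axiomatic setting, that
one additional concept suffices to recover late classical kinematics
from special relativity. In 2017, Andr\'eka conjectured that every
classical concept which is not already relativistic has this effect.
Her conjecture was proved by Madar\'asz, Stannett and Sz\'ekely
\cite{MSS}.

Their proof, the only earlier one we know of, turns the question into
one about automorphism groups. It does so through a general theorem
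\cite{part1} matching the concepts of a coordinate geometry with its
automorphisms. That theorem rests on the fundamental theorem of affine
geometry and an ultrapower criterion for definability; see Stannett
\cite{Stannett} for a recent analysis and extension of the method. The
two relevant groups are then determined using the Alexandrov--Zeeman
theorem and results of \cite{part2}, and intermediate groups are
excluded using a consequence \cite{OnBorisov} of Borisov's theorem
\cite{Borisov}.

Our proof uses none of these results. We take a formula defining the
given concept, and let the frame that supplies its notion of
simultaneity vary. As a result, we never have to deduce definability
from invariance, or to determine the automorphism group of any model.

Two facts of geometry are needed. Both are known in substance, and both
are proved in full below. The first is that simultaneity relative to an
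inertial observer is definable from light signals. Definitions of this
kind, and the use of lightlike lines and hyperplanes in them, go back
to Robb \cite{Robb}; see also Malament \cite{Malament} and Pambuccian
\cite{Pambuccian}. The second is that the Lorentz group acts
primitively on hyperbolic space. This is a form of the classical
maximality of $O(3)$ in the orthochronous Lorentz group, and it plays
the part that Borisov's theorem plays in \cite{MSS}; we obtain it by a
standard homogeneity and connectedness argument. Our contribution is
the direct passage from these facts to the conjecture in
Section~\ref{sec-proof}. The device used there, of identifying two
parameters when they define the same relation, is familiar from the
construction of canonical parameters in model theory.

\subsection*{Notation and conventions}
The \emph{Minkowski product} of $p,q\in\R^4$ is
\[
p\cdot q\defeq p_1q_1-p_2q_2-p_3q_3-p_4q_4,
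\]
and we abbreviate $p\cdot p$ to $p^2$. The first coordinate is time,
and $e\defeq(1,0,0,0)$. A vector $p$ is \emph{timelike} if $p^2>0$ and
\emph{null} if $p^2=0$. Vectors $p$ and $q$ are \emph{orthogonal} if
$p\cdot q=0$. The symbol $\subset$ denotes proper inclusion.

\subsection*{Concepts and definitional equivalence}
We follow the terminology of \cite{MSS}. The \emph{concepts} of a
first-order structure, or \emph{model}, $\Model$ are the relations
definable in it by first-order formulas without parameters. They form
the set $\ca{\Model}$. If $\ca{\Model}=\ca{\Nodel}$, the two models are
called \emph{definitionally equivalent}, in symbols
$\Model\defequiv\Nodel$. The expansion of $\Model$ by a relation
$\concept$ is written $\la\Model,\concept\ra$.

\section{Spacetimes and frames}

\emph{Lightlike relatedness} $\lambda$ and \emph{absolute simultaneity}
$\abstime$ are the relations on $\R^4$ given by
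\[
p\lrel q\defiff (p-q)^2=0,\qquad
p\mathrel{\abstime}q\defiff p_1=q_1.
\]
\emph{Relativistic spacetime} and \emph{late classical spacetime} are
the models
\[
\RelST\defeq\la\R^4,\lambda\ra,\qquad
\LclST\defeq\la\R^4,\abstime,\lambda\ra.
\]

We represent an inertial frame by its four-velocity, so the set of
\emph{frames} is
\[
H\defeq\{u\in\R^4 : u^2=1,\ u_1>0\}.
\]
If $b-a$ is timelike, then exactly one of its scalar multiples lies in
$H$, and we denote this frame by $[a,b]$. Each frame $u$ has its own
simultaneity relation
\[
p\mathrel{\abstime_u}q\defiff (p-q)\cdot u=0,
\]
and $\abstime_e=\abstime$.

Let $\Lor$ be the group of linear bijections of $\R^4$ that preserve
the Minkowski product and map $H$ onto itself. It contains the
rotations of the three spatial coordinates, and the boosts
\[
B_\alpha(t,x,y,z)\defeq
(t\cosh\alpha-x\sinh\alpha,\ x\cosh\alpha-t\sinh\alpha,\ y,\ z).
\]
Because $\lambda$ and $\abstime_u$ are expressed by the Minkowski
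product, for all $L\in\Lor$ and $u\in H$,
\begin{equation}\label{eq-iso}
L\text{ is an isomorphism from }\la\R^4,\abstime_u,\lambda\ra
\text{ onto }\la\R^4,\abstime_{Lu},\lambda\ra.
\end{equation}
The boost $B_1$ is an automorphism of $\RelST$ that does not preserve
$\abstime$. Hence, as noted in \cite{MSS},
$\ca{\RelST}\subset\ca{\LclST}$.

\section{Andr\'eka's Conjecture}

Our aim is to prove the following result, which is
\cite[Thm.~3.1]{MSS}.

\begin{theorem}[Andr\'eka's Conjecture]\label{thm-main}
If $\concept\in\ca{\LclST}$ and $\concept\notin\ca{\RelST}$, then
\[
\la\RelST,\concept\ra\defequiv\LclST.
\]
\end{theorem}

\begin{corollary}\label{cor-main}
No model $\Model$ satisfies
$\ca{\RelST}\subset\ca{\Model}\subset\ca{\LclST}$.
\end{corollary}

\begin{proof}
The universe of a model is its largest unary concept, so such an
$\Model$ would have universe $\R^4$. Applying Theorem~\ref{thm-main} to
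any $\concept\in\ca{\Model}\setminus\ca{\RelST}$ would then give
$\ca{\LclST}=\ca{\la\RelST,\concept\ra}\subseteq\ca{\Model}$, a
contradiction.
\end{proof}

In the algebraic language that Andr\'eka used, this says that the
concept algebra of $\RelST$ is a maximal proper subalgebra of that of
$\LclST$.

\section{Proof of the conjecture}\label{sec-proof}

We first state the two supporting results. Their proofs are given in
Sections~\ref{sec-sim} and \ref{sec-trf}, respectively.

\begin{prop}\label{prop-sim}
There are formulas $\Time(a,b)$ and $\Simul(a,b,p,q)$ in the language
of $\RelST$ such that, for all points $a,b,p,q$:
\begin{enumerate}[(i)]
\item $\Time(a,b)$ holds iff $b-a$ is timelike;
\item if $b-a$ is timelike, then $\Simul(a,b,p,q)$ holds iff
$p\mathrel{\abstime_{[a,b]}}q$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop-prim}
Let $\sim$ be an equivalence relation on $H$ such that $u\sim v$
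implies $Lu\sim Lv$ for every $L\in\Lor$. Then either all frames are
equivalent, or $\sim$ is equality.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\varphi(\bar x)$ be a formula defining $\concept$ in $\LclST$. For
each $u\in H$, let $\concept_u$ be the relation that the same formula
defines in $\la\R^4,\abstime_u,\lambda\ra$. Thus $\concept_e=\concept$.

Take new variables $a,b$, and form $\varphi^*(a,b,\bar x)$ from
$\varphi$ by replacing every atomic subformula $y\mathrel{\abstime}z$
with $\Simul(a,b,y,z)$, renaming bound variables as necessary. This is
a formula in the language of $\RelST$. By Proposition~\ref{prop-sim},
whenever $\Time(a,b)$ holds we have
\begin{equation}\label{eq-star}
\varphi^*(a,b,\bar x)\iff\concept_{[a,b]}(\bar x).
\end{equation}

By \eqref{eq-iso}, each $L\in\Lor$ carries $\concept_u$ onto
$\concept_{Lu}$. So Proposition~\ref{prop-prim} applies to the
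equivalence relation
\[
u\sim v\defiff\concept_u=\concept_v.
\]
If all frames were equivalent, then every $\concept_u$ would equal
$\concept$, and by \eqref{eq-star} the formula
\[
\exists a\,\exists b\,\bigl(\Time(a,b)\land\varphi^*(a,b,\bar x)\bigr)
\]
would define $\concept$ in $\RelST$, contrary to assumption.

Therefore $\sim$ is equality, and $e$ is the only frame $u$ with
$\concept_u=\concept$. Consider the following formula in the language
of $\la\RelST,\concept\ra$:
\[
\exists a\,\exists b\,\Bigl(\Time(a,b)\ \land\
\forall\bar x\,\bigl(\varphi^*(a,b,\bar x)\leftrightarrow
\concept(\bar x)\bigr)\ \land\ \Simul(a,b,p,q)\Bigr).
\]
By \eqref{eq-star}, its first two conjuncts say exactly that $b-a$ is
timelike and $[a,b]=e$. Such pairs exist, and for each of them the
third conjunct says that $p\mathrel{\abstime}q$. So the formula defines
$\abstime$, whence $\ca{\LclST}\subseteq\ca{\la\RelST,\concept\ra}$.
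The opposite inclusion holds because $\lambda$ and $\concept$ are
concepts of $\LclST$.
\end{proof}

\section{Simultaneity from light signals}\label{sec-sim}

We begin with three standard properties of the Minkowski product.

\begin{lemma}\label{lem-vec}\leavevmode
\begin{enumerate}[(i)]
\item A null vector $m$ orthogonal to a nonzero null vector $n$ is a
multiple of $n$.
\item A vector is timelike iff it is orthogonal to no nonzero null
vector.
\item If $w\neq0$ is orthogonal to a timelike vector, then $w^2<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $n_1\neq0$. The vector $m-(m_1/n_1)n$ is null and has time
component $0$, so it is zero.

(ii) Up to scaling, the nonzero null vectors are the vectors
$(1,\omega)$ with $\omega$ on the Euclidean unit sphere of $\R^3$.
Their products with a given vector $(t,\mathbf{x})$ fill the interval
from $t-|\mathbf{x}|$ to $t+|\mathbf{x}|$, which omits $0$ iff
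$|t|>|\mathbf{x}|$.

(iii) Let $w=(s,\mathbf{y})$ be orthogonal to $(t,\mathbf{x})$, where
$|t|>|\mathbf{x}|$. By the Cauchy--Schwarz inequality,
$|s||t|\le|\mathbf{x}||\mathbf{y}|$. As $w\neq0$, this forces
$\mathbf{y}\neq0$, and then $|s|<|\mathbf{y}|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sim}]
Let $\Light(a,c)$ be the formula $a\neq c\land a\lrel c$. For a pair
satisfying it, we call
\[
N(a,c)\defeq\{p : (p-a)\cdot(c-a)=0\}
\]
a \emph{light hyperplane}. We define light hyperplanes first, then
orthogonality to a null vector, and finally $\Time$ and $\Simul$.

Suppose $\Light(a,c)$, and put $n=c-a$. A point $x$ is lightlike
related to both $a$ and $c$ iff $x-a$ is null and orthogonal to $n$. By
Lemma~\ref{lem-vec}(i), this means that $x=a+sn$ for some $s\in\R$.
Such a point is lightlike related to $p$ iff
\[
(p-a)^2-2s\,(p-a)\cdot n=0,
\]
and this equation has exactly one solution $s$ iff
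$(p-a)\cdot n\neq0$. So $p\in N(a,c)$ is expressed by
\[
\Hyp(a,c,p)\defeq
\neg\,\exists!x\,(x\lrel a\land x\lrel c\land x\lrel p).
\]

Next, $p-q$ is orthogonal to $n$ iff some translate of $N(a,c)$
contains both $p$ and $q$. Translates of light hyperplanes are light
hyperplanes, and two hyperplanes are translates of each other iff they
are equal or disjoint. Hence the formula
\begin{align*}
\Ort(a,c,p,q)\defeq{}&\Light(a,c)\land\exists a'\,\exists c'\,
 \Bigl(\Light(a',c')\\
&\quad\land\Hyp(a',c',p)\land\Hyp(a',c',q)\\
&\quad\land\bigl[\,\forall y\,
 (\Hyp(a,c,y)\leftrightarrow\Hyp(a',c',y))\\
&\qquad\quad\lor\neg\exists y\,
 (\Hyp(a,c,y)\land\Hyp(a',c',y))\,\bigr]\Bigr)
\end{align*}
holds iff $c-a$ is a nonzero null vector orthogonal to $p-q$. Now put
\begin{align*}
\Time(a,b)&\defeq\neg\,\exists y\,\exists z\ \Ort(y,z,a,b),\\
\Simul(a,b,p,q)&\defeq
\exists c\,\bigl(\Ort(a,c,p,q)\land\Ort(c,b,p,q)\bigr).
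\end{align*}
Item (i) of the proposition is Lemma~\ref{lem-vec}(ii).

For item (ii), let $v=b-a$ be timelike. The formula $\Simul(a,b,p,q)$
says that $v$ is the sum of two nonzero null vectors orthogonal to
$p-q$. This clearly implies $(p-q)\cdot v=0$, that is,
$p\mathrel{\abstime_{[a,b]}}q$. Conversely, suppose $(p-q)\cdot v=0$.
Choose $w\neq0$ orthogonal to both $v$ and $p-q$. By
Lemma~\ref{lem-vec}(iii), we can rescale $w$ so that $w^2=-v^2$. Then
$(v+w)/2$ and $(v-w)/2$ are nonzero null vectors orthogonal to $p-q$,
and their sum is $v$.
\end{proof}

\section{Transformations of frames}\label{sec-trf}

\begin{proof}[Proof of Proposition~\ref{prop-prim}]
Let $u,v\in H$. A spatial rotation takes $u$ to a vector of the form
$(\cosh\alpha,\sinh\alpha,0,0)$, and $B_\alpha$ takes this to $e$. A
further spatial rotation, which fixes $e$, brings the pair $(u,v)$ to
the form
\[
\bigl(e,\ (\gamma,\sqrt{\gamma^2-1},0,0)\bigr)
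\]
with $\gamma\ge1$. These maps preserve products, so $\gamma=u\cdot v$.
It follows that $u\cdot v\ge1$, with equality only if $u=v$, and that
\begin{equation}\label{eq-product}
\text{whether $u\sim v$ holds depends only on the number $u\cdot v$.}
\end{equation}

Suppose that $\sim$ is not equality, and let $\gamma>1$ be the product
of two distinct equivalent frames. Put $\sigma=\sqrt{\gamma^2-1}$, and
consider the circle of frames
\[
w_\theta\defeq(\gamma,\ \sigma\cos\theta,\ \sigma\sin\theta,\ 0).
\]
Since $e\cdot w_\theta=\gamma$, all of them are equivalent to $e$ by
\eqref{eq-product}, and hence to one another. The products
$w_0\cdot w_\theta=\gamma^2-\sigma^2\cos\theta$ take every value from
$1$ to $1+2\sigma^2$. So, by \eqref{eq-product} again,
\[
u\cdot v<1+2\sigma^2\implies u\sim v\qquad\text{for all }u,v\in H.
\]
As $u\cdot u=1$, the class of each frame $u$ contains a neighbourhood
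of $u$ in $H$. Thus the classes partition $H$ into open sets. But $H$
is connected, being the image of $\R^3$ under the continuous map
$\mathbf{x}\mapsto(\sqrt{1+|\mathbf{x}|^2},\mathbf{x})$. So there is
only one class.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Where was the dimension used?}

We needed at least two spatial dimensions, in order to fill the
interval in Lemma~\ref{lem-vec}(ii), to choose $w$ in
Section~\ref{sec-sim}, and to have the rotations and the circle in
Section~\ref{sec-trf}. Nothing else depends on the dimension, so the
same proof gives Theorem~\ref{thm-main} on $\R^d$ for every $d\ge3$.

On $\R^2$ the statement is false. Let $\concept(p,q)$ say that $p$ and
$q$ agree in at least one coordinate. This is a late classical concept:
it holds iff either $p\mathrel{\abstime}q$, or there are two distinct
simultaneous points each lightlike related to both $p$ and $q$. It is
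not relativistic, because nontrivial boosts do not preserve it. Yet
$\abstime$ is not definable from $\lambda$ and $\concept$, because
$(t,x)\mapsto(x,t)$ preserves both of them but not $\abstime$. A
similar two-dimensional exception, for geometries that include
betweenness, appears in \cite[Thm.~3.2.3]{part2}.

\end{document}
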